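\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\di}{div}

\title[Sharp size conditions for critical $n$-Laplace systems]{Sharp size conditions for the regularity of $n$-Laplace type systems with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u\in W^{1,n}$ solve an elliptic system $-\di\sigma=f$ in dimension $n\geq3$, with measurable coefficients and ellipticity constant $1$. Suppose that $|u|\leq M$, $|f|\leq a|\nabla u|^n$ and $u\cdot f\leq a^*|\nabla u|^n$. We determine exactly which values of $(a,a^*,M)$ force $u$ to be continuous. For the $n$-Laplacian, and for diagonal systems in general, the condition is that $a^*<1$ or $aM\leq1$. This extends Wiegner's planar one-sided theorem to all dimensions. The endpoint $aM=1$ extends the regularity theorem for sphere-valued $n$-harmonic maps to a differential inequality. Without diagonal structure the condition is $a^*+aM<2$.
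\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We write $\B^n$ for the open unit ball of $\R^n$. Consider a map $u\in W^{1,n}(\B^n,\R^N)$ and measurable $\sigma\colon\B^n\to\R^{N\times n}$, $f\colon\B^n\to\R^N$ such that
\begin{equation}\label{eq:system}
 -\di\sigma=f\qquad\text{in }\mathcal D'(\B^n)
\end{equation}
and, almost everywhere,
\begin{equation}\label{eq:growth}
 \sigma:\nabla u\geq|\nabla u|^n,\qquad |\sigma|\leq\Lambda|\nabla u|^{n-1},\qquad |f|\leq a|\nabla u|^n .
\end{equation}
Here $\Lambda\geq1$ and $a>0$. The system is \emph{diagonal} if the rows of $\sigma$ are
\begin{equation}\label{eq:diagonal}
 \sigma^i=|\nabla u|^{n-2}A(x)\nabla u^i,\qquad A=A^T\text{ measurable},\quad I\leq A\leq\Lambda I .
\end{equation}
The choice $A=I$ gives the $n$-Laplacian. It covers $n$-harmonic maps into closed manifolds and $H$-systems with bounded $H$; see \cite{SS17}.

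Solutions need not be continuous, even if they are bounded \cite{F73}. In the plane there are two well-known ways to restore continuity. The first is algebraic: Rivi\`ere \cite{R07} proved that solutions of $-\Delta u=\Omega\cdot\nabla u$ are continuous if $\Omega\in L^2$ is antisymmetric. Martino and Schikorra \cite{MS26} and Schlagenhauf \cite{S26} have shown that this does not extend to the $n$-Laplacian for $n\geq3$. The example in \cite{MS26} even satisfies \eqref{eq:growth}.

The second way is older and uses only the sizes of $u$ and $f$. One assumes
\begin{equation}\label{eq:size}
 |u|\leq M,\qquad u\cdot f\leq a^*|\nabla u|^n ,
\end{equation}
where $M>0$. By \eqref{eq:growth} we may, and always will, take $a^*\leq aM$. Hildebrandt and Widman \cite{HW75} proved continuity for planar diagonal systems with $aM<1$. Wiegner \cite{W81} then removed the restriction on $aM$.

\begin{theorem}[Wiegner]\label{thm:W}
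Let $n=2$ and $a^*<1$. Then every solution of \eqref{eq:system}--\eqref{eq:size} is locally H\"older continuous.
\end{theorem}

The classical theory of diagonal systems relies on Green's functions and Harnack inequalities for a uniformly elliptic scalar operator; see \cite{BBF15,G83}. For $n\geq3$ that operator carries the degenerate weight $|\nabla u|^{n-2}$, and we know of no published counterpart of Theorem~\ref{thm:W}. Beck and Frehse \cite{BF13} proved, under a one-sided condition and in every dimension, that the Dirichlet problem has \emph{some} H\"older continuous solution.

We show that this second approach does extend to all dimensions. In fact any Lyapunov function can take the place of $|u|^2$.

\begin{theorem}\label{thm:Lyapunov}
Let $n\geq3$, and let $u$ satisfy \eqref{eq:system}--\eqref{eq:diagonal} and $|u|\leq M$. Assume that for some $\Phi\in C^2(\R^N)$,
\begin{equation}\label{eq:Lyapunov}
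 \sum_{i,j=1}^N\partial_{ij}\Phi(u)\,\sigma^i\cdot\nabla u^j-D\Phi(u)\cdot f\geq|\nabla u|^n\qquad\text{a.e.}
\end{equation}
Then $u\in C^{0,\alpha}_{\rm loc}(\B^n)$ and $\|u\|_{C^{0,\alpha}(B_{1/2})}\leq C$, where $\alpha>0$ and $C$ depend only on $n,N,\Lambda,a,M,\Phi$.
\end{theorem}

For instance, this applies to weakly $n$-harmonic maps whose image lies in a compact set on which some smooth function has positive definite Hessian. (Compose that function with the nearest point projection onto the target.) The metric on the domain need only be measurable and uniformly elliptic.

Together with an additional argument at the endpoint, Theorem~\ref{thm:Lyapunov} gives the complete answer for diagonal systems.

\begin{theorem}\label{thm:diagonal}
Let $n\geq3$, $N\geq2$ and $\Lambda\geq1$. All solutions of \eqref{eq:system}--\eqref{eq:size} are continuous if and only if
\begin{equation}\label{eq:cond-diagonal}
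 a^*<1\qquad\text{or}\qquad aM\leq1 .
\end{equation}
In that case they are locally H\"older continuous. If $a^*<1$, the assumption that $u$ is bounded can be dropped.
\end{theorem}

In particular, a map $u\in W^{1,n}$ is H\"older continuous as soon as
\[
 \bigl|\di(|\nabla u|^{n-2}\nabla u)\bigr|\leq|\nabla u|^n\qquad\text{and}\qquad|u|\leq1 .
\]
Sphere-valued $n$-harmonic maps satisfy both conditions with equality. Their regularity is known from \cite{Fu93,MY96,St94,Ta94}, following H\'elein's planar result \cite{H90}.

Without diagonal structure, $a^*<1$ is not sufficient \cite{BF13}. The standard hypothesis is then $2aM<1$, which allows one to test with $u$ minus a constant \cite{G83,GG78}. The exact condition is the following.

\begin{theorem}\label{thm:general}
Let $n\geq3$. All solutions of \eqref{eq:system}, \eqref{eq:growth} and \eqref{eq:size}, for all $N$ and $\Lambda$, are continuous if and only if
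\begin{equation}\label{eq:cond-general}
 a^*+aM<2 .
\end{equation}
In that case $u\in C^{0,\alpha}_{\rm loc}(\B^n)$ and $\|u\|_{C^{0,\alpha}(B_{1/2})}\leq C$, where $\alpha>0$ and $C$ depend only on $n,N,\Lambda,a,a^*,M$.
\end{theorem}

Thus $aM<1$ is enough, and $\sigma$ need not be a monotone function of $\nabla u$. Condition \eqref{eq:cond-general} is familiar from the work of Wiegner and of Hildebrandt and Widman \cite{HW77,W76} on \emph{diagonal} systems with quadratic growth. At the point $a^*=aM=1$ diagonal systems are regular but general ones are not. Our counterexample there adapts the map of \cite{MS26}. These theorems do not cover $n$-harmonic maps into arbitrary closed targets.

The proofs use test functions that depend on the averages $u_0,u_1,u_2,\dots$ of $u$ at all dyadic scales. The simplest one is $\sum_k\mu_k(u-u_k)$, where the weight $\mu_k(x)$ is computed from $u_0(x),\dots,u_k(x)$. If the energy is small, we can differentiate this sum as though $\mu_k$ and $u_k$ were constants, up to a small error. The choice of the weights then becomes an elementary problem about sequences in $\R^N$. Building an auxiliary map one dyadic scale at a time is an idea we take from Tao's gauge for wave maps \cite{T01}.

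\subsection*{Usage of AI}
This article, including its proofs, was produced by an AI system.

\section{The main construction}

Replacing $(u,\sigma,f)$ by $(M^{-1}u,M^{1-n}\sigma,M^{1-n}f)$ changes $(a,a^*,M)$ into $(aM,a^*,1)$. So from now on $M=1$. The letter $C$ denotes constants that depend only on the data of the statement being proved, and never on $u$ or on the index $k$ below.

For a map $\psi$ with values in $\R^N$ set
\[
 \E[\psi]\coloneqq\sigma:\nabla\psi-f\cdot\psi .
\]
We have $\sigma\in L^{n/(n-1)}$ and $f\in L^1$. By mollification, \eqref{eq:system} therefore gives $\int\E[\psi]=0$ for all compactly supported $\psi\in W^{1,n}\cap L^\infty$. The left-hand side of \eqref{eq:Lyapunov} is $\E[D\Phi(u)]$.

If $B_{3r}(x_0)\subset\B^n$, we call
\[
 \bigl(u(x_0+r\,\cdot),\ r^{n-1}\sigma(x_0+r\,\cdot),\ r^nf(x_0+r\,\cdot)\bigr)
\]
a \emph{rescaling} of $(u,\sigma,f)$. It satisfies the same hypotheses on $B_3$, with the same constants. To a nonconstant solution on $B_3$ we attach the two numbers
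\begin{equation}\label{eq:eps}
 \eps\coloneqq\|\nabla u\|_{L^n(B_3)},\qquad \vt\coloneqq\eps^{-1}\|\nabla u\|_{L^n(B_3\setminus B_1)},
 \qquad\text{so that}\quad\int_{B_1}|\nabla u|^n=(1-\vt^n)\eps^n .
\end{equation}
The next lemma is a form of Widman's hole-filling argument \cite{Wi71}. It reduces regularity to showing that $\eps$ and $\vt$ cannot both be small.

\begin{lemma}\label{lem:decay}
Let $u$ satisfy \eqref{eq:system}, \eqref{eq:growth} and $|u|\leq1$. Assume that there is $\eps_0\in(0,1)$ such that $\max\{\eps,\vt\}>\eps_0$ for every nonconstant rescaling of $u$. Then $u\in C^{0,\alpha}_{\rm loc}(\B^n)$ for some $\alpha=\alpha(n,\eps_0)>0$. If \eqref{eq:Lyapunov} also holds, then $\|u\|_{C^{0,\alpha}(B_{1/2})}\leq C(n,N,\Lambda,\Phi,\eps_0)$.
\end{lemma}

\begin{proof}
If $\int_{B_{3r}(x_0)}|\nabla u|^n\leq\eps_0^n$, the assumption gives
\[
 \int_{B_r(x_0)}|\nabla u|^n\leq(1-\eps_0^n)\int_{B_{3r}(x_0)}|\nabla u|^n .
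\]
By absolute continuity of the integral, this applies for all $r$ below some $r_0>0$ independent of $x_0$. Iteration and Morrey's Dirichlet growth theorem give H\"older continuity, with a norm controlled in terms of $r_0$.

Now assume \eqref{eq:Lyapunov}. Testing with $\eta^nD\Phi(u)$ for a cutoff $\eta\geq0$ and using H\"older's inequality, we get $\int\eta^n|\nabla u|^n\leq C\int|\nabla\eta|^n$. A logarithmic cutoff yields
\[
 \int_{B_r(x_0)}|\nabla u|^n\leq C\Bigl(\log\frac1{4r}\Bigr)^{1-n}\qquad\text{for }|x_0|\leq\tfrac23,\ r<\tfrac14 .
\]
For these $x_0$ we can therefore choose $r_0$ independently of $u$.
\end{proof}

For the rest of this section, $u$ is a nonconstant solution on $B_3$ with $|u|\leq1$ and $\eps\leq1$. For $x\in B_2$ define
\[
 u_0(x)\coloneqq\fint_{B_3}u,\qquad u_k(x)\coloneqq\fint_{B_{2^{-k}}(x)}u\quad(k\geq1),\qquad
 G(x)\coloneqq\eps+\sup_{0<r\leq1}\fint_{B_r(x)}|\nabla u| .
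\]
The map $u_0$ is constant, each $u_k$ is Lipschitz, and $|u_k|\leq1$. Almost everywhere, $u_k\to u$ and $\nabla u_k\to\nabla u$, and both $|\nabla u_k|$ and $|\nabla u|$ are at most $G$. By the Hardy--Littlewood maximal theorem,
\begin{equation}\label{eq:G}
 \|G\|_{L^n(B_2)}\leq C\eps .
\end{equation}
Fix $\zeta\in C_c^\infty(B_2,[0,1])$ with $\zeta=1$ on $B_1$. If $\psi\in W^{1,n}\cap L^\infty(B_2,\R^N)$ and $|\psi|\leq LG$, then testing with $\zeta\psi$ gives
\begin{equation}\label{eq:test}
 \Bigl|\int\zeta\,\E[\psi]\Bigr|\leq CL\int_{B_2\setminus B_1}|\nabla u|^{n-1}G\leq CL\,\vt\,\eps^n .
\end{equation}

Next set
\[
 \omega_k\coloneqq\min\{\eps,2^{-k}G\},\qquad d_k\coloneqq(2^k\eps G)^{1/2}\geq2^k\omega_k .
\]
The mean of $|\nabla u|$ over $B_{2^{-k}}(x)$ is at most $G(x)$. By H\"older's inequality it is also at most $C2^k\eps$. Together with Poincar\'e's inequality this gives
\begin{equation}\label{eq:increments}
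 |\nabla u_k|\leq Cd_k,\qquad|u_{k+1}-u_k|\leq C\omega_{k+1},\qquad|u-u_k|\leq C\sum_{j>k}\omega_j\leq CG\qquad(k\geq0).
\end{equation}
For $u_1-u_0$ we used $\omega_1\geq\eps/2$.

With $s_j=2^j\eps/G$ we have $\omega_jd_j=\eps G\min\{s_j^{1/2},s_j^{-1/2}\}$. Both $d_j$ and $s_j$ are increasing geometric sequences, so
\begin{equation}\label{eq:sum}
 \sum_{k\geq0}d_k\sum_{j\geq k}\omega_j=\sum_{j\geq0}\omega_j\sum_{k\leq j}d_k\leq C\sum_{j\geq0}\omega_jd_j\leq C\eps G .
\end{equation}
The factor $\eps$ on the right is what makes the construction work.

\begin{proposition}\label{prop:main}
Let $Y\in C^1(\R^N\times\R^N,\R^N)$ satisfy $Y(y,y)=0$, and let $D_2Y$ be its derivative in the second variable. Let $\mu_k\geq0$ be Lipschitz functions on $B_2$ such that
\begin{equation}\label{eq:weights}
 \sum_{k\geq0}\mu_k\leq L,\qquad\mu_k\leq L\omega_k\quad(k\geq1),\qquad|\nabla\mu_k|\leq Ld_k\quad(k\geq0).
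\end{equation}
Then $\psi\coloneqq\sum_{k\geq0}\mu_kY(u_k,u)$ belongs to $W^{1,n}\cap L^\infty(B_2,\R^N)$. It satisfies $|\psi|\leq CG$ and
\begin{equation}\label{eq:main}
 \E[\psi]\geq\sum_{k\geq0}\mu_k\Bigl(\sigma:D_2Y(u_k,u)\nabla u-f\cdot Y(u_k,u)\Bigr)-C\eps G^n\qquad\text{a.e. in }B_2,
\end{equation}
where $C=C(n,N,\Lambda,L,Y)$.
\end{proposition}

\begin{proof}
We have $|Y(u_k,u)|\leq C|u-u_k|$. Hence the series converges boundedly, and $|\psi|\leq CG$ by \eqref{eq:increments}. By the chain rule,
\[
 \nabla\bigl(\mu_kY(u_k,u)\bigr)=\mu_kD_2Y(u_k,u)\nabla u+R_k,\qquad
 |R_k|\leq C\mu_k|\nabla u_k|+C|\nabla\mu_k|\,|u-u_k| .
\]
From \eqref{eq:increments}, \eqref{eq:weights} and $\nabla u_0=0$ we get $|R_k|\leq Cd_k\sum_{j\geq k}\omega_j$. So $\sum_k|R_k|\leq C\eps G$ by \eqref{eq:sum}. The series of gradients thus converges absolutely almost everywhere and is dominated by $CG\in L^n(B_2)$. It follows that $\psi\in W^{1,n}$ and that we may differentiate term by term. Finally, $|\sigma|\leq\Lambda G^{n-1}$ gives \eqref{eq:main}.
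\end{proof}

\section{Proof of Theorem~\ref{thm:Lyapunov}}

For a diagonal system the matrix $\Gamma^{ij}\coloneqq\sigma^i\cdot\nabla u^j$ is symmetric and positive semidefinite. For $\phi\in C^2(\R^N)$ write
\[
 \Lc\phi\coloneqq\E[D\phi(u)]=D^2\phi(u):\Gamma-D\phi(u)\cdot f .
\]
For every convex $\beta\in C^2(\R)$ we then have
\begin{equation}\label{eq:chain}
 \Lc(\beta\circ\phi)\geq\beta'(\phi(u))\,\Lc\phi .
\end{equation}
In the next proposition the Lyapunov inequality may degenerate at large values of $\Phi$. We will need this for the endpoint of Theorem~\ref{thm:diagonal}.

\begin{proposition}\label{prop:sublevel}
Let $u$ be a nonconstant solution of \eqref{eq:system}--\eqref{eq:diagonal} on $B_3$, with $|u|\leq1$ and $\eps\leq1$. Let $\Phi\in C^2(\R^N)$ satisfy $\Lc\Phi\geq0$ a.e., and $\Lc\Phi\geq|\nabla u|^n$ a.e.\ on $\{\Phi(u)\leq3\}$. Then
\[
 \int_{B_1\cap\{\Phi(u)\leq0\}}|\nabla u|^n\leq C(\eps+\vt)\eps^n,\qquad C=C(n,N,\Lambda,a,\Phi).
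\]
\end{proposition}

\begin{proof}
\emph{Step 1: functions with a prescribed critical point.}
Fix a smooth convex $\beta$ with $\beta=0$ on $(-\infty,0]$ and $\beta'=1$ on $[1,\infty)$. Let $\gamma=(4a)^{-3}$, and for $y\in\R^N$ set
\[
 q_y(z)\coloneqq\tfrac12|z-y|^2,\qquad\Theta_y\coloneqq\Phi-\Phi(y)+\frac{q_y}{4a},\qquad
 \phi_y\coloneqq q_y+4a\gamma\,\beta(\Theta_y/\gamma).
\]
The inequalities below are pointwise. At almost every $x$ they hold for all $|y|\leq1$ at once.

By \eqref{eq:growth}, $\Lc q_y\geq(1-a|u-y|)|\nabla u|^n\geq-2a|\nabla u|^n$. On $\{\Phi(u)\leq3\}$ it follows that $\Lc\Theta_y\geq\frac12|\nabla u|^n$, and then \eqref{eq:chain} gives
\[
 \Lc\phi_y\geq\Bigl(1-a|u-y|+2a\,\beta'\bigl(\Theta_y(u)/\gamma\bigr)\Bigr)|\nabla u|^n .
\]
If $|u-y|\leq\frac1{2a}$, the bracket is at least $\frac12$. If $|u-y|>\frac1{2a}$ and $\Phi(y)\leq\Phi(u)+\gamma$, then $\Theta_y(u)\geq-\gamma+2\gamma$, and the bracket is at least $1$. Thus on $\{\Phi(u)\leq3\}$,
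\begin{equation}\label{eq:phi}
 \Lc\phi_y\geq
 \begin{cases}
  \frac12|\nabla u|^n&\text{if }\Phi(y)\leq\Phi(u)+\gamma,\\[1mm]
  -2a|\nabla u|^n&\text{otherwise}.
 \end{cases}
\end{equation}

Take a smooth $\chi$ with $\chi=1$ on $(-\infty,2]$ and $\chi=0$ on $[3,\infty)$, and put
\[
 \tilde\phi_y\coloneqq\chi(\Phi)\,\phi_y+K\beta(\Phi-1).
\]
On $\{2\leq\Phi(u)\leq3\}$ we have $\Lc\tilde\phi_y\geq(K-C)|\nabla u|^n$ with $C$ independent of $K$. We fix $K=C$. Using \eqref{eq:chain} and $\Lc\Phi\geq0$, we obtain
\begin{equation}\label{eq:phitilde}
 \Lc\tilde\phi_y\geq\Lc\phi_y\quad\text{on }\{\Phi(u)<2\},\qquad\Lc\tilde\phi_y\geq0\quad\text{on }\{\Phi(u)\geq2\}.
\end{equation}
Let $Y(y,z)\coloneqq D\tilde\phi_y(z)-D\tilde\phi_y(y)$. This is a $C^1$ map with $Y(y,y)=0$. Note that $D\tilde\phi_y(y)=0$ whenever $\Phi(y)\leq1$.

\emph{Step 2: the weights.}
Choose $T\geq2$ with $(2a+\frac12)e^{-T\gamma}\leq\frac14$. With $m_{-1}=0$, define
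\[
 \ell_k\coloneqq\min_{0\leq j\leq k}\Phi(u_j),\qquad m_k\coloneqq\bigl(e^{T(1-\ell_k)}-1\bigr)_+,\qquad\mu_k\coloneqq m_k-m_{k-1}\geq0 .
\]
The $\ell_k$ are uniformly bounded. By \eqref{eq:increments},
\[
 0\leq\ell_{k-1}-\ell_k\leq|\Phi(u_{k-1})-\Phi(u_k)|\leq C\omega_k,\qquad|\nabla\ell_k|\leq C\max_{j\leq k}|\nabla u_j|\leq Cd_k .
\]
Hence \eqref{eq:weights} holds. At a point where $\mu_k>0$ we have $\Phi(u_k)=\ell_k<1$, and so $Y(u_k,\cdot)=D\tilde\phi_{u_k}$. The map $\psi$ of Proposition~\ref{prop:main} therefore satisfies
\[
 \E[\psi]\geq\Sigma-C\eps G^n,\qquad\Sigma\coloneqq\sum_{k\geq0}\mu_k\,(\Lc\tilde\phi_y)\big|_{y=u_k}.
\]

\emph{Step 3: a lower bound for $\Sigma$.}
Let $\ell=\lim\ell_k$ and $m=\lim m_k=\sum_k\mu_k$. Since $u_k\to u$, we have $\ell\leq\Phi(u)$ a.e. The indices with $\ell_k>\ell+\gamma$ form an initial segment, so their total weight is at most
\[
 \bigl(e^{T(1-\ell-\gamma)}-1\bigr)_+\leq e^{-T\gamma}m .
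\]
Every other index with $\mu_k>0$ satisfies $\Phi(u_k)=\ell_k\leq\Phi(u)+\gamma$. On $\{\Phi(u)<2\}$, \eqref{eq:phi} and \eqref{eq:phitilde} now give
\[
 \Sigma\geq m\Bigl(\tfrac12-\bigl(2a+\tfrac12\bigr)e^{-T\gamma}\Bigr)|\nabla u|^n\geq\frac m4|\nabla u|^n .
\]
On $\{\Phi(u)\geq2\}$ we have $\Sigma\geq0$. On $\{\Phi(u)\leq0\}$ we have $m\geq e^2-1>4$. Altogether $\Sigma\geq|\nabla u|^n\mathbf 1_{\{\Phi(u)\leq0\}}$, and the claim follows from \eqref{eq:test} and \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lyapunov}]
After subtracting a constant we may assume $\Phi\leq0$ on the closed unit ball. For every nonconstant rescaling with $\eps\leq1$, Proposition~\ref{prop:sublevel} and \eqref{eq:eps} give $1-\vt^n\leq C(\eps+\vt)$. So $\eps$ and $\vt$ cannot both be small, and Lemma~\ref{lem:decay} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:diagonal}}

\begin{proof}[The case $a^*<1$]
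For bounded $u$, apply Theorem~\ref{thm:Lyapunov} with $\Phi(z)=|z|^2/(2-2a^*)$. It remains to show that every solution is locally bounded.

For almost every $r\in(0,1)$ the trace of $u$ lies in $W^{1,n}(\partial B_r)$. It is therefore bounded, say by $M_0$. Let $\chi(s)=\min\{(s-M_0)_+,1\}$ and $L>M_0+1$, and test with
\[
 \psi=\chi(|u|)\min\{1,L/|u|\}\,u\,\mathbf 1_{B_r}.
\]
On $B_r\cap\{|u|\leq L\}$ we have $\E[\psi]\geq(1-a^*)\chi(|u|)|\nabla u|^n$, because $\Gamma\geq0$ and $\chi$ is nondecreasing. On $B_r\cap\{|u|>L\}$ we have $\E[\psi]\geq-(\Lambda+1)|\nabla u|^n$. Letting $L\to\infty$ shows that $\nabla u=0$ a.e.\ on $B_r\cap\{|u|>M_0\}$. Since $(|u|-M_0)_+\in W^{1,n}_0(B_r)$, we conclude that $|u|\leq M_0$ in $B_r$.
\end{proof}

\begin{proof}[The case $aM\leq1$]
We may take $a=M=1$. Consider a nonconstant rescaling with $\eps\leq1$. Let $\delta\in(0,\frac14)$, to be fixed at the end. Constants that depend on $\delta$ are written $C_\delta$. Set
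\[
 \tau\coloneqq\sigma:\nabla u,\qquad\rho\coloneqq\tau-u\cdot f,\qquad h\coloneqq1+\delta-|u|^2\in[\delta,2].
\]
Since $|f|\leq\tau$, we have $0\leq\rho\leq2\tau$ and
\begin{equation}\label{eq:defect}
 |f-\tau u|^2+(1-|u|^2)\tau^2=|f|^2-\tau^2+2\tau\rho\leq2\tau\rho .
\end{equation}

\emph{Step 1: the energy away from the unit sphere.}
Let $\Phi(z)=3(|z|^2-1+2\delta)/\delta$. By \eqref{eq:defect},
\[
 \Lc\Phi=\frac{6\rho}\delta\geq\frac{3(1-|u|^2)}\delta\,\tau .
\]
This is nonnegative, and it is at least $|\nabla u|^n$ on $\{\Phi(u)\leq3\}=\{|u|^2\leq1-\delta\}$. So Proposition~\ref{prop:sublevel} controls the energy on $B_1\cap\{|u|^2\leq1-2\delta\}$. On the rest of $B_1$ we have $h\leq3\delta$. The energy on $B_2\setminus B_1$ is at most $\vt^n\eps^n$. Therefore
\begin{equation}\label{eq:H}
 H\coloneqq\eps^{-n}\int_{B_2}h\tau\leq C\delta+C_\delta(\eps+\vt).
\end{equation}

\emph{Step 2: a Hardy inequality.}
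Let $\varphi$ be a Lipschitz function with compact support in $B_2$. Put $X=\varphi h^{-1}\sum_iu^i\nabla u^i$. Testing with $\varphi^2u/h$ and completing the square gives
\begin{equation}\label{eq:Hardy}
 \int\frac{\rho}{h}\varphi^2=-2\int|\nabla u|^{n-2}\bigl(AX\cdot X+AX\cdot\nabla\varphi\bigr)
 \leq\frac\Lambda2\int|\nabla u|^{n-2}|\nabla\varphi|^2 .
\end{equation}

\emph{Step 3: the test function.}
For sphere-valued $n$-harmonic maps the fields $u^j\sigma^i-u^i\sigma^j$ are divergence free, which is the basis of the proofs in \cite{H90,St94}. Here \eqref{eq:defect} only bounds their divergence by $C\sqrt{\tau\rho}$, and \eqref{eq:Hardy} will absorb this defect. For $K\geq1$ define the antisymmetric matrix
\[
 S_K^{ij}\coloneqq\sum_{k=1}^K\bigl(u_k^iu_{k-1}^j-u_{k-1}^iu_k^j\bigr).
\]
It is bounded and Lipschitz on $B_2$. Since $\nabla u_0=0$,
\[
 \nabla S_K^{ij}=u_{K-1}^j\nabla u_K^i-u_{K-1}^i\nabla u_K^j
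 +\sum_{k=1}^{K-1}\Bigl((u_{k-1}^j-u_{k+1}^j)\nabla u_k^i-(u_{k-1}^i-u_{k+1}^i)\nabla u_k^j\Bigr).
\]
By \eqref{eq:increments} and \eqref{eq:sum}, the sum is at most $C\eps G$ in norm. The first two terms are dominated by $CG$, and they converge in $L^n(B_2)$ to $u^j\nabla u^i-u^i\nabla u^j$. Also $|S_K|\leq C\sum_k|u_k-u_{k-1}|$. In particular
\begin{equation}\label{eq:S}
 |S_K|+|\nabla S_K|\leq CG\qquad\text{uniformly in }K.
\end{equation}

Let $\psi_K\coloneqq S_Ku+\frac12(|u|^2-|u_0|^2)u$, so that $|\psi_K|\leq CG$. Antisymmetry gives $S_K:\Gamma=0$ and $u\cdot S_Ku=0$. With \eqref{eq:defect} we obtain
\begin{align*}
 \E[S_Ku]&=\sum_{i,j}u^j\,\sigma^i\cdot\nabla S_K^{ij}-(f-\tau u)\cdot S_Ku\\
 &\geq|u|^2\tau-u\cdot\Gamma u-|S_K|\sqrt{2\tau\rho}-C\eps G^n-o_K,
\end{align*}
where $o_K\to0$ in $L^1(B_2)$. Since $|u|^2-|u_0|^2\geq-h$ and $0\leq\rho\leq2\tau$,
\[
 \E\bigl[\tfrac12(|u|^2-|u_0|^2)u\bigr]=u\cdot\Gamma u+\tfrac12(|u|^2-|u_0|^2)\rho\geq u\cdot\Gamma u-h\tau .
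\]
We add these two inequalities and use $|u|^2\geq1-h$ to get
\begin{equation}\label{eq:psiK}
 \E[\psi_K]\geq\tau-2h\tau-|S_K|\sqrt{2\tau\rho}-C\eps G^n-o_K .
\end{equation}

\emph{Step 4: conclusion.}
Apply \eqref{eq:Hardy} with $\varphi=\zeta S_K^{ij}$. By \eqref{eq:S} and \eqref{eq:G},
\[
 \int\zeta|S_K|\sqrt{\tau\rho}\leq\Bigl(\int\frac\rho h\zeta^2|S_K|^2\Bigr)^{1/2}\Bigl(\int_{B_2}h\tau\Bigr)^{1/2}\leq CH^{1/2}\eps^n .
\]
Insert \eqref{eq:psiK} into \eqref{eq:test} and let $K\to\infty$. Using $H\leq2\Lambda$ and then \eqref{eq:H}, we find
\[
 1-\vt^n\leq C(\eps+\vt)+CH^{1/2}\leq C\delta^{1/2}+C_\delta(\eps+\vt)^{1/2}.
\]
Fix $\delta$ so that $C\delta^{1/2}\leq\frac12$. Then $\eps$ and $\vt$ cannot both be small, and Lemma~\ref{lem:decay} applies.
\end{proof}

\begin{proof}[Necessity of \eqref{eq:cond-diagonal}]
We use Frehse's spiral \cite{F73}, with an extra parameter $\kappa$ that will be needed in the next section. Let $r=|x|$, $\theta=x/r$ and $t=t_0+\log(1/r)$, where $t_0\geq1$. Primes denote derivatives in $t$. For vector-valued functions $v$ and $q$,
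\begin{equation}\label{eq:radial}
 \nabla\bigl(v(t)\bigr)=-r^{-1}v'\otimes\theta,\qquad\di\bigl(r^{1-n}q(t)\otimes\theta\bigr)=-r^{-n}q' .
\end{equation}
Identify $\R^2$ with $\mathbb C$. For $s>0$ and $\kappa\in\R$ put $\nu=(n-1)/s$ and
\[
 u=e^{i\nu\log t},\qquad\sigma=(1+i\kappa)|\nabla u|^{n-2}\nabla u .
\]
Then $|u|=1$ and $|\nabla u|=\nu/(rt)\in L^n(\B^n)$, and $u$ has no limit at the origin. Also $\sigma:\nabla u=|\nabla u|^n$. We have $\sigma=-r^{1-n}q\otimes\theta$ with $q=(1+i\kappa)(\nu/t)^{n-1}iu$, so \eqref{eq:radial} gives
\begin{equation}\label{eq:spiral}
 -\di\sigma=f\coloneqq(1+i\kappa)(1+is)|\nabla u|^nu\qquad\text{in }\B^n\setminus\{0\}.
\end{equation}
Since $f\in L^1$ and $\int_{\partial B_r}|\sigma|\to0$ as $r\to0$, the equation holds in $\mathcal D'(\B^n)$.

If \eqref{eq:cond-diagonal} fails with $M=1$, then $a^*\geq1$ and $a>1$. Take $\kappa=0$ and $s=\sqrt{a^2-1}$. The operator is then the $n$-Laplacian, $|f|=a|\nabla u|^n$, and $u\cdot f=|\nabla u|^n$. For $N>2$, add zero components.
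\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

\begin{proof}[Sufficiency of \eqref{eq:cond-general}]
Recall that $M=1$. Choose $\gamma\in(0,1]$ so small that
\[
 c_*\coloneqq1-\tfrac12\bigl(a^*+a\sqrt{1+4\gamma}\bigr)>0,
\]
and set $Q(y,c)\coloneqq c\cdot(c-y)$. We have $|u-2c|^2=|u|^2+4Q(u,c)$. Hence
\begin{equation}\label{eq:admissible}
 Q(u,c)\leq\gamma\quad\Longrightarrow\quad f\cdot(u-c)=\tfrac12f\cdot u+\tfrac12f\cdot(u-2c)\leq(1-c_*)|\nabla u|^n .
\end{equation}
We will construct a weighted mean $c$ of the $u_k$ with $Q(u,c)\leq\gamma$.

Consider a nonconstant rescaling with $\eps$ small in terms of the data. Fix a Lipschitz function $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,\gamma/2]$ and $\chi=1$ on $[\gamma,\infty)$. Start from $c_0=u_0$ and $m_0=\mu_0=1$. For $k\geq1$ define
\begin{gather*}
 Q_k\coloneqq Q(u_k,c_{k-1}),\qquad t_k\coloneqq\gamma^{-1}|u_k-u_{k-1}|\,\chi(Q_k),\\
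 c_k\coloneqq(1-t_k)c_{k-1}+t_ku_k,\qquad m_k\coloneqq\frac{m_{k-1}}{1-t_k},\qquad\mu_k\coloneqq m_k-m_{k-1}=t_km_k .
\end{gather*}
By \eqref{eq:increments}, $0\leq t_k\leq C\omega_k\leq C\eps$, and we may assume $t_k\leq\gamma/8$. All these functions are Lipschitz, and $|c_k|\leq1$. Since $m_kc_k=m_{k-1}c_{k-1}+\mu_ku_k$,
\begin{equation}\label{eq:mean}
 \sum_{j=0}^k\mu_j(u-u_j)=m_k(u-c_k).
\end{equation}

\emph{Step 1: $Q(u_k,c_k)\leq\gamma$ for all $k$.}
For $k=0$ the left-hand side vanishes. For $k\geq1$ we compute
\[
 Q(u_k,c_k)=(1-t_k)\bigl(Q_k-t_k|u_k-c_{k-1}|^2\bigr)\leq(1-t_k)Q_k .
\]
This proves the claim if $Q_k\leq\gamma$. Otherwise $\gamma t_k=|u_k-u_{k-1}|$, and by induction
\[
 Q_k\leq Q(u_{k-1},c_{k-1})+|u_k-u_{k-1}|\leq\gamma(1+t_k).
\]
So $Q(u_k,c_k)\leq\gamma(1-t_k^2)\leq\gamma$ in this case too.

\emph{Step 2: the total weight is bounded.}
We argue as for Gilbert's minimum-norm algorithm \cite{Gi66}. Since $t_k=0$ unless $Q_k>\gamma/2$,
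\[
 |c_k|^2=|c_{k-1}|^2-2t_kQ_k+t_k^2|u_k-c_{k-1}|^2\leq|c_{k-1}|^2-\gamma t_k+4t_k^2\leq|c_{k-1}|^2-\frac\gamma2t_k .
\]
Hence $\sum_kt_k\leq2/\gamma$ and $1\leq m_k\leq e^{4/\gamma}$. In particular $\mu_k\leq C\omega_k$ for $k\geq1$, and the limits $m=\lim m_k$ and $c=\lim c_k$ exist.

\emph{Step 3: the gradients of the weights.}
Differentiating the recursion and using \eqref{eq:increments}, we get
\[
 |\nabla t_k|\leq Cd_k+C\eps|\nabla c_{k-1}|,\qquad
 |\nabla c_k|\leq|\nabla c_{k-1}|+2|\nabla t_k|+|\nabla u_k|\leq(1+C\eps)|\nabla c_{k-1}|+Cd_k .
\]
We may assume $1+C\eps\leq\frac54<\sqrt2$. Since $\nabla c_0=0$ and $d_k=\sqrt2\,d_{k-1}$, induction gives $|\nabla c_k|\leq Cd_k$. It follows that $|\nabla t_k|\leq Cd_k$ and
\[
 |\nabla m_k|\leq2m_k\sum_{j=1}^k|\nabla t_j|\leq Cd_k .
\]
Together with Step 2, this proves \eqref{eq:weights}.

\emph{Step 4: conclusion.}
Apply Proposition~\ref{prop:main} with $Y(y,z)=z-y$. By \eqref{eq:mean}, $\psi=m(u-c)$. By Step 1, $Q(u,c)\leq\gamma$ a.e. Therefore \eqref{eq:admissible} gives
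\[
 \E[\psi]\geq m\bigl(\sigma:\nabla u-f\cdot(u-c)\bigr)-C\eps G^n\geq c_*|\nabla u|^n-C\eps G^n .
\]
From \eqref{eq:test} and \eqref{eq:G} we obtain $c_*(1-\vt^n)\leq C(\eps+\vt)$. So $\eps$ and $\vt$ cannot both be small. Moreover, $a^*\leq a$ and $a^*+a<2$ imply $a^*<1$, so \eqref{eq:Lyapunov} holds with $\Phi(z)=|z|^2/(2-2a^*)$. Lemma~\ref{lem:decay} now gives H\"older continuity and the uniform estimate.
\end{proof}

\begin{proof}[Necessity of \eqref{eq:cond-general}]
Suppose $a^*+a\geq2$. Since $a^*\leq a$, either $a>1$ or $a=a^*=1$.

If $a>1$, take $\kappa=s=\sqrt{a-1}$ in \eqref{eq:spiral}. Then
\[
 |f|=a|\nabla u|^n,\qquad u\cdot f=(1-s^2)|\nabla u|^n=(2-a)|\nabla u|^n\leq a^*|\nabla u|^n .
\]
This is a discontinuous solution; compare the non-diagonal examples in \cite{BF13}.

Now let $a=a^*=1$. We use the ansatz and the phase $2\sqrt t$ of Martino and Schikorra \cite{MS26}, with different amplitudes. Let $r,\theta,t$ be as in \eqref{eq:radial}, with $t_0\geq2$ to be chosen, and set
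\[
 u\coloneqq\bigl(R\,e^{2i\sqrt t},\ g\,\theta\bigr)\in\mathbb C\times\R^n,\qquad g=t^{-1/2},\qquad R=(1-1/t)^{1/2}.
\]
Then $|u|=1$, and $u$ has no limit at the origin. We have
\[
 \nabla(g\theta)=r^{-1}\bigl(-g'\,\theta\otimes\theta+g\,(I-\theta\otimes\theta)\bigr),\qquad
 r^2|\nabla u|^2=(R')^2+\frac{R^2}t+(g')^2+\frac{n-1}t=\frac nt+O(t^{-2}).
\]
Put $P\coloneqq r^{-n}(n/t)^{n/2}$. There is a constant $C_0=C_0(n)$ such that
\begin{equation}\label{eq:P}
 (1-C_0/t)P\leq|\nabla u|^n\leq(1+C_0/t)P\qquad\text{for }t\geq2 .
\end{equation}
Since $n\geq3$, we have $P\in L^1(\B^n)$, and so $u\in W^{1,n}(\B^n)$. Let
\[
 b=n^2+2C_0,\qquad t_0=2b,\qquad L=b+1+C_0,
\]
and
\[
 F=n^{n/2}\,t^{\frac{1-n}2}\Bigl(1-\frac bt\Bigr),\qquad V=\frac{2L}n\,n^{n/2}\,t^{\frac{1-n}2}.
\]
We define the first two rows and the last $n$ rows of $\sigma$ by
\[
 \sigma_1=-r^{1-n}F\,ie^{2i\sqrt t}\otimes\theta,\qquad
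 \sigma_2=r^{1-n}\Bigl(V\,\theta\otimes\theta-\frac{V'}{n-1}(I-\theta\otimes\theta)\Bigr).
\]
Then $|\sigma|\leq C(r\sqrt t)^{1-n}$. By \eqref{eq:P}, this gives $|\sigma|\leq\Lambda|\nabla u|^{n-1}$ for some $\Lambda=\Lambda(n)$.

The $j$-th row of $I-\theta\otimes\theta$ is $r\nabla\theta_j$, and $\Delta\theta_j=-(n-1)r^{-2}\theta_j$. Hence
\[
 \di\sigma_2=r^{-n}(-V'+V')\theta=0,\qquad\sigma_2:\nabla(g\theta)=-r^{-n}(Vg)'=\frac LtP .
\]
So $\sigma_2$ improves the coercivity and contributes nothing to $f$. Using $R\geq1-1/t$ and \eqref{eq:P}, we get
\[
 \sigma:\nabla u=\Bigl(R\Bigl(1-\frac bt\Bigr)+\frac Lt\Bigr)P\geq\Bigl(1+\frac{C_0}t\Bigr)P\geq|\nabla u|^n .
\]
Finally, let $f\coloneqq-\di\sigma$ in $\B^n\setminus\{0\}$. For $t\geq t_0$ we have $|F'|\leq n\cdot n^{n/2}t^{-(n+1)/2}$. By \eqref{eq:radial} and \eqref{eq:P},
\[
 |f|^2=r^{-2n}\Bigl(\frac{F^2}t+(F')^2\Bigr)\leq\Bigl(\Bigl(1-\frac bt\Bigr)^2+\frac{n^2}t\Bigr)P^2\leq\Bigl(1-\frac{2C_0}t\Bigr)P^2\leq|\nabla u|^{2n}.
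\]
Thus \eqref{eq:growth} and \eqref{eq:size} hold with $a=a^*=M=1$. Since $f\in L^1$ and $\int_{\partial B_r}|\sigma|\leq Ct^{(1-n)/2}\to0$ as $r\to0$, equation \eqref{eq:system} holds across the origin.
\end{proof}

\end{document}
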